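\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The exponential bound for the $A$-amplitude]{The boundary control
approach to the $A$-amplitude. A short proof of the exponential bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Avdonin--Mikhaylov--Rybkin theorem that Simon's
$A$-amplitude grows at most exponentially for uniformly locally integrable
potentials. Finite speed of propagation reduces it to a comparison with one
explicit function of time. The resulting bound is sharper than the original
one, in which we also correct a constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a real locally integrable function on $\mathbb{R}_+=[0,\infty)$
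such that $H=-\partial_x^2+q(x)$ is limit point at $\infty$. For
$\operatorname{Im}z>0$ let $u_+(\cdot,z)$ be a nonzero square integrable
solution of $-u''+qu=zu$. The \emph{Titchmarsh--Weyl $m$-function} is
$m(z)=u_+'(0,z)/u_+(0,z)$. We write
\begin{equation*}
Q(\alpha):=\int_0^\alpha|q(y)|\,dy,\qquad
\|q\|:=\sup_{x\ge0}\int_x^{x+1}|q(y)|\,dy .
\end{equation*}

For $q\in L^1(\mathbb{R}_+)$ and large $k$, Simon \cite{S} found the
representation
\begin{equation}\label{rep}
m(-k^2)=-k-\int_0^\infty A(\alpha)e^{-2\alpha k}\,d\alpha .
\end{equation}
The \emph{$A$-amplitude} $A(\alpha)$ depends only on the restriction of $q$ to
$[0,\alpha]$, and
\begin{equation}\label{simon}
|A(\alpha)-q(\alpha)|\le Q(\alpha)^2e^{\alpha Q(\alpha)} .
\end{equation}
Gesztesy and Simon \cite{GS} extended the theory to locally integrable
potentials and proved \eqref{rep} for bounded ones. If we know only that
$\|q\|<\infty$, then \eqref{simon} allows growth like $e^{C\alpha^2}$, which is
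too fast for \eqref{rep}. They conjectured that the growth is in fact at most
exponential.

Avdonin, Mikhaylov and Rybkin proved the conjecture in \cite[Theorem 2]{AMR}.
Their estimate has the form
\begin{equation}\label{amr}
|A(\alpha)-q(\alpha)|\le\frac12Q(\alpha)^2
\Big\{e^{2\sqrt{2\|q\|}\,\alpha}+\frac{e^{2e\|q\|\alpha}}{\sqrt{2\pi}}+c\Big\},
\qquad\alpha\ge0 .
\end{equation}
They iterate a Volterra equation in two variables. The iterates are bounded by
induction, using a lemma on polynomial moments of $|q|$, and the resulting
series is split in two and summed with the help of Stirling's formula.

The estimate is stated in \cite{AMR} with $c=0$, and in that form it can fail
when $\|q\|\alpha^2$ is small (Remark \ref{counter}). One term with $n=0$ is
lost when the series is split. Restoring it gives $c=1-1/\sqrt{2\pi}$. The
conjecture itself is not affected.

In this note we prove that
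\begin{equation}\label{main}
|A(\alpha)-q(\alpha)|\le Q(\alpha)^2\,e^{\|q\|\alpha}
\cosh\big(2\sqrt{\|q\|}\,\alpha\big),\qquad\alpha\ge0 .
\end{equation}
This implies \eqref{amr} for all $\alpha$ with $c=1-1/\sqrt{2\pi}$, which is
the least possible constant. It also implies \eqref{amr} with $c=0$ whenever
$\|q\|\alpha^2\ge1/4$.

The idea is to estimate the wave kernel, using a weight that depends on time
alone. At time $s$, the domain of dependence of a point $(x,t)$ is an interval
of length at most $2(t-s)$. The integral of $|q|$ over it is therefore at most
$\|q\|(1+2(t-s))$, whatever $x$ is. One evaluation of the wave equation at a
maximum point then replaces the moment lemma, the induction and the summation.

The wave interpretation of $A$ and Theorem \ref{t1} are due to \cite{AMR}. The
integrated Goursat problem is classical; see \cite{Sim} for locally integrable
potentials. Weighted maximum norms for Volterra equations go back to Bielecki
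\cite{B}. The passage from the wave to the Weyl solution was carried out by
A.~S.~Mikhaylov and V.~S.~Mikhaylov \cite{MM}, and our version of it uses a
formula for the Green function taken from \cite{S}. Our contribution is the
comparison in Section 4. We prove everything that it relies on.

Section 2 defines $A$ through the response function. Section 3 expresses $A$
in terms of the wave kernel and recovers the integral equation of \cite{AMR}.
Section 4 contains the estimate, and Section 5 deduces \eqref{rep} in a larger
half-plane than that of \cite{AMR}.

\section{The wave kernel and the response function}

The wave governed by $u_{tt}-u_{xx}+q(x)u=0$, starting from rest and driven by
the boundary control $u(0,t)=f(t)$, equals
$f(t-x)+\int_x^tw(x,s)f(t-s)\,ds$ for $x\le t$. Its kernel $w$ solves the
Goursat problem
\begin{equation*}
w_{tt}-w_{xx}+q(x)w=0\quad(0<x<t),\qquad
w(0,t)=0,\qquad w(x,x)=-\frac12\int_0^xq .
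\end{equation*}
As in \cite{AMR}, we define the \emph{response function} and the $A$-amplitude
by
\begin{equation}\label{defA}
r(t):=w_x(0,t),\qquad A(\alpha):=-2r(2\alpha).
\end{equation}
Section 5 confirms that this is Simon's function.

For $q\in L^1_{\mathrm{loc}}$ the Goursat problem is understood in integrated
form:
\begin{equation}\label{w}
w(x,t)=-\frac12\int_{(t-x)/2}^{(t+x)/2}q(y)\,dy
-\frac12\iint_{D(x,t)}q(y)w(y,s)\,dy\,ds,\qquad0\le x\le t .
\end{equation}
Here
\begin{equation*}
D(x,t):=\{(y,s):\ y\le s,\ |x-y|\le t-s\le x+y\}
\end{equation*}
is the characteristic rectangle with opposite vertices $(x,t)$ and
$(\frac{t-x}2,\frac{t-x}2)$. Let
\begin{equation*}
\Delta_\alpha:=\{(x,t):\ 0\le x\le t\le2\alpha-x\}.
\end{equation*}
On $D(x,t)$ we have $0\le2y\le y+s\le x+t$ and $|x-y|\le t-s$. This gives the
one geometric fact we need.

\begin{itemize}
\item[(G)] If $(x,t)\in\Delta_\alpha$, then $D(x,t)\subset\Delta_\alpha$, and
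the section of $D(x,t)$ at time $s\in[0,t]$ is a (possibly empty) subinterval
of $[0,\alpha]$ of length at most $2(t-s)$.
\end{itemize}

Equation \eqref{w} has a unique continuous solution, given by its Neumann
series. Indeed, by (G) its integral operator $T$ acts on $C(\Delta_\alpha)$
and satisfies the usual Volterra estimate
$|Tg(x,t)|\le\frac12Q(\alpha)\int_0^t\max_y|g(y,s)|\,ds$. Hence
$\|T^n\|\le(\alpha Q(\alpha))^n/n!$.

\section{A formula for the $A$-amplitude}

For $0\le\eta\le\xi$ put
\begin{equation}\label{A2}
A(\xi,\eta):=q(\xi)+2\int_{\xi-\eta}^{\xi}q(y)\,w(y,2\xi-y)\,dy .
\end{equation}
The difference $A(\xi,\eta)-q(\xi)$ is continuous, by dominated convergence.

\begin{theorem}[\cite{AMR}]\label{t1}
Let $q\in L^1_{\mathrm{loc}}(\mathbb{R}_+)$. Then $A(\alpha)=A(\alpha,\alpha)$
at every Lebesgue point $\alpha>0$ of $q$. Moreover, \eqref{A2} is the only
solution of
\begin{equation}\label{volt}
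A(\xi,\eta)=q(\xi)-\int_0^\eta\Big(\int_v^\xi A(u,v)\,du\Big)q(\xi-v)\,dv
\end{equation}
for which $A(\xi,\eta)-q(\xi)$ is continuous.
\end{theorem}

\begin{proof}
The substitution $s=2u-y$ turns $D(\xi-\eta,\xi+\eta)$ into the set
$\eta\le u\le\xi$, $u-\eta\le y\le u$. So \eqref{w} reads
\begin{equation}\label{wA}
w(\xi-\eta,\xi+\eta)=-\frac12\int_\eta^\xi A(u,\eta)\,du .
\end{equation}
In particular $w(0,2\alpha)=0$, and at a Lebesgue point $\alpha$,
\begin{equation*}
\frac{w(x,2\alpha)}{x}
=-\frac1{2x}\int_{\alpha-x/2}^{\alpha+x/2}A\Big(u,\alpha-\frac x2\Big)du
\longrightarrow-\frac12A(\alpha,\alpha),\qquad x\to+0 .
\end{equation*}
By \eqref{defA}, this is the first assertion. Setting $y=\xi-v$ in \eqref{A2}
and inserting \eqref{wA} gives \eqref{volt}. Conversely, a solution of
\eqref{volt} in the stated class defines by \eqref{wA} a continuous $w$ that
obeys \eqref{A2}, and hence \eqref{w}. This proves uniqueness.
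\end{proof}

Below we use only the first assertion, that is,
\begin{equation}\label{Aw}
A(\alpha)-q(\alpha)=2\int_0^\alpha q(y)\,w(y,2\alpha-y)\,dy .
\end{equation}
The right hand side is continuous and gives $A-q$ a meaning at every
$\alpha\ge0$.

\section{The exponential bound}

We begin with the comparison function.

\begin{lemma}\label{l1}
Let $a,b\ge0$ and $W(t):=e^{at/2}\cosh bt$. Then
\begin{equation*}
\frac12\int_0^t\big(a+2b^2(t-s)\big)W(s)\,ds\le W(t)-1,\qquad t\ge0 .
\end{equation*}
\end{lemma}

\begin{proof}
Integrate the inequality
\begin{equation*}
W'(t)-\frac a2W(t)=b^2e^{at/2}\int_0^t\cosh bs\,ds\ge b^2\int_0^tW(s)\,ds .
\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{t2}
Let $\alpha,a,b\ge0$, and suppose that $\int_I|q|\le a+b^2|I|$ for every
interval $I\subset[0,\alpha]$. Then
\begin{equation}\label{wb}
|w(x,t)|\le\frac12Q(\alpha)\,e^{at/2}\cosh bt,\qquad(x,t)\in\Delta_\alpha,
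\end{equation}
and
\begin{equation}\label{Ab}
|A(\alpha)-q(\alpha)|\le Q(\alpha)^2e^{a\alpha}\cosh2b\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta$ be the maximum of $|w(x,t)|/W(t)$ over the compact set
$\Delta_\alpha$. At a point $(x,t)$ where it is attained, \eqref{w}, (G) and
Lemma \ref{l1} give
\begin{align*}
\theta W(t)=|w(x,t)|
&\le\frac12Q(\alpha)+\frac\theta2\int_0^t\big(a+2b^2(t-s)\big)W(s)\,ds\\
&\le\frac12Q(\alpha)+\theta\big(W(t)-1\big).
\end{align*}
Hence $\theta\le Q(\alpha)/2$, which is \eqref{wb}. Since $W$ is nondecreasing,
$|w|\le\frac12Q(\alpha)W(2\alpha)$ on $\Delta_\alpha$. Inserting this into
\eqref{Aw} gives \eqref{Ab}.
\end{proof}

An interval $I$ is covered by at most $1+|I|$ unit intervals. So
$a=b^2=\|q\|$ is admissible in Theorem \ref{t2}. This proves \eqref{main}, and
with it the Gesztesy--Simon conjecture. It remains to compare constants.

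\begin{corollary}\label{c1}
If $\|q\|<\infty$, then \eqref{amr} holds with $c=1-1/\sqrt{2\pi}$ for all
$\alpha\ge0$, and with $c=0$ when $\|q\|\alpha^2\ge1/4$.
\end{corollary}

\begin{proof}
Put $\sigma=\|q\|\alpha$, $\tau=2\sqrt{\|q\|}\,\alpha$ and
$\beta=1/(2\sqrt{2\pi})$. Since $1/\beta<2e$ and $1/(1-\beta)<\sqrt2$,
convexity of the exponential gives
$e^{\sigma+\rho}\le\beta e^{2e\sigma}+(1-\beta)e^{\sqrt2\rho}$ for $\rho\ge0$.
Adding the cases $\rho=\tau$ and $\rho=0$, we get
\begin{equation*}
2e^\sigma\cosh\tau\le e^{\sigma+\tau}+e^\sigma
\le e^{\sqrt2\tau}+\frac{e^{2e\sigma}}{\sqrt{2\pi}}
+\big[1-\beta-\beta e^{\sqrt2\tau}\big].
\end{equation*}
The bracket is at most $1-2\beta=1-1/\sqrt{2\pi}$. It is negative for
$\tau\ge1$, because $e^{\sqrt2}>4.1>1/\beta-1$. Now apply \eqref{main}.
\end{proof}

\begin{remark}\label{counter}
No smaller $c$ works for all $q$ and $\alpha$. Take $q=-\varepsilon$ on
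$[1/2,1]$ and $q=0$ elsewhere, with $\varepsilon>0$. All terms of the Neumann
series for \eqref{w} are nonnegative. Keeping only the first, we get
$w(y,2-y)\ge Q(1)/2$ for $1/2\le y\le1$. By \eqref{Aw},
\begin{equation*}
|A(1)-q(1)|\ge Q(1)^2 .
\end{equation*}
Letting $\varepsilon\to0$ in \eqref{amr} at $\alpha=1$ yields
$2\le1+1/\sqrt{2\pi}+c$. Both sides of \eqref{amr} are continuous in $\alpha$,
so for smaller $c$ the inequality fails on a whole interval.
\end{remark}

\begin{remark}
The choice $a=Q(\alpha)$, $b=0$ in Theorem \ref{t2} gives Simon's bound
\eqref{simon}. For bounded potentials one may take $a=0$, $b^2=\|q\|_\infty$.
\end{remark}

\section{The representation of the Titchmarsh--Weyl $m$-function}

In \cite{AMR} the representation \eqref{rep} is given for
$\operatorname{Re}k>2\max\{\sqrt{2\|q\|},\,e\|q\|\}$. Since \eqref{wb} controls
the whole wave, we can obtain it directly in a larger half-plane.

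\begin{theorem}\label{t3}
Let $\|q\|<\infty$ and
$\operatorname{Re}k>\lambda:=\frac12\|q\|+\sqrt{\|q\|}$. Then the integral in
\eqref{rep} converges absolutely. Formula \eqref{rep} holds when
$\operatorname{Im}(-k^2)>0$, and continues $m(-k^2)$ analytically to the whole
half-plane $\operatorname{Re}k>\lambda$.
\end{theorem}

\begin{proof}
Taking $\alpha=t$ in \eqref{wb} gives
$|w(x,t)|\le\frac12\|q\|(t+1)e^{\lambda t}$. Hence
\begin{equation*}
u(x):=e^{-kx}+\int_x^\infty w(x,t)e^{-kt}\,dt
\end{equation*}
decays exponentially and, as $\|q\|<\infty$, all integrals below converge
absolutely. The Dirichlet Green function of $-\partial_x^2+k^2$ is
\begin{equation*}
G(x,y)=\frac{e^{-k|x-y|}-e^{-k(x+y)}}{2k}
=\frac12\int_{|x-y|}^{x+y}e^{-k\ell}\,d\ell .
\end{equation*}
Multiply \eqref{w} by $e^{-kt}$ and integrate over $t\ge x$. On the right, put
$t=\ell+y$ in the first term and $t=\ell+s$ in the second. In both, $\ell$ runs
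over $[|x-y|,x+y]$, so
\begin{equation*}
u(x)=e^{-kx}-\int_0^\infty G(x,y)q(y)u(y)\,dy .
\end{equation*}
Thus $-u''+qu=-k^2u$, $u(0)=1$ and $u\in L^2(\mathbb{R}_+)$. For
$\operatorname{Im}(-k^2)>0$ this means $m(-k^2)=u'(0)$. Since
$G_x(0,y)=e^{-ky}$, the substitution $t=2\alpha-y$ gives
\begin{align*}
u'(0)+k&=-\int_0^\infty q(y)\Big(e^{-2ky}
+\int_y^\infty w(y,t)e^{-k(t+y)}\,dt\Big)dy\\
&=-\int_0^\infty\Big(q(\alpha)
+2\int_0^\alpha q(y)w(y,2\alpha-y)\,dy\Big)e^{-2\alpha k}\,d\alpha .
\end{align*}
By \eqref{Aw}, this is \eqref{rep}. The absolutely convergent Laplace integral
is analytic for $\operatorname{Re}k>\lambda$.
\end{proof}

\begin{remark}
By uniqueness of the Laplace transform, \eqref{defA} agrees with Simon's
amplitude for $q\in L^1(\mathbb{R}_+)$. On $[0,\alpha]$ both depend only on the
restriction of $q$ to $[0,\alpha]$, so they agree for every locally integrable
$q$.
\end{remark}

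\begin{remark}
The Neumann series for \eqref{w}, inserted into \eqref{Aw}, expands $A-q$ in
powers of $q$. This expansion is dominated term by term by the one for $-|q|$,
whose terms all have the same sign (compare the comparison theorem of
\cite{GS}). Hence the right hand side of \eqref{main} also bounds the sum of
the moduli of the terms. In particular, the series for $m$ in
\cite[Section 5]{AMR} converges absolutely for $\operatorname{Re}k>\lambda$.
\end{remark}

\end{document}
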